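\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Upper limits on the semileptonic decay $Z_s\to X(4274)\overline{l}\nu_l$ from hadron masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays of the axial-vector tetraquark $Z_s=cs\overline{b}\overline{s}$ to $X(4274)\overline{l}\nu_l$ are studied through first order in the heavy-quark velocity. An upper bound on the differential rate is derived in closed form at every recoil. It holds for any color structure and any radial wave functions of the two $S$-wave states. Its only dynamical input, the kinetic energy of the charm quark in $X(4274)$, is bounded in turn by measured masses. For a parent of mass $7.30~\mathrm{GeV}$ the width is at most $2.3\cdot10^{-11}~\mathrm{MeV}$ for $l=e,\mu$ and $4.1\cdot10^{-12}~\mathrm{MeV}$ for $l=\tau$. These limits exclude the existing QCD sum rule predictions, which are about $200$ times larger. The light-lepton limit is three times stronger than the one given by the standard heavy-quark sum rules, and explicit wave functions reach $77\%$ of it.
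\end{abstract}

\maketitle

\section{Introduction}

Many hadrons that do not fit the quark-antiquark pattern have been found since the discovery of $X(3872)$ \cite{Belle}. One of them is the $J^{PC}=1^{++}$ resonance $X(4274)$, which LHCb established in the $J/\psi\phi$ channel \cite{LHCb}. It has been interpreted as a $cs\overline{c}\overline{s}$ state made of a color sextet diquark and antidiquark \cite{AgaevX}. An open charm-bottom relative $Z_s=cs\overline{b}\overline{s}$, with $J^P=1^+$ and mass $m=7.30\pm0.76~\mathrm{GeV}$, was predicted in Ref.~\cite{AgaevZ}. It has not been observed.

The two states are connected by the weak transition $\overline{b}\to\overline{c}$. Sundu, Barsbay, Agaev and Azizi \cite{Sundu} calculated four form factors of this transition with QCD three-point sum rules and obtained
\begin{align}
\Gamma_e&=(4.51\pm1.56)\cdot10^{-9}~\mathrm{MeV},\notag\\
\Gamma_\mu&=(4.47\pm1.54)\cdot10^{-9}~\mathrm{MeV},\notag\\
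\Gamma_\tau&=(9.03\pm3.16)\cdot10^{-10}~\mathrm{MeV}.\label{eq:old}
\end{align}
To our knowledge, this is the only calculation of these widths. Later studies of tetraquark-to-tetraquark transitions concerned other doubly heavy states. They used the same sum rule method \cite{Tbb}, a constituent model \cite{Hernandez}, or heavy-quark symmetry with an Isgur-Wise function adapted from $B$ decays \cite{Ali}.

Such predictions depend on an assumed internal structure, so constraints that do not are useful. The standard ones follow from the Bjorken sum rule \cite{Bjorken} and its extensions \cite{BSUV,Boyd,Chiang}. They limit one channel by the sum over all channels, and therefore miss the decrease of an exclusive form factor with recoil. For $X(4274)$ this decrease is important, because the spectators carry two thirds of the mass.

In the present article we obtain a bound that includes it. We sum over the possible parents of the observed state $X(4274)$, and keep only those with the quantum numbers of $Z_s$. The unknown wave function of $Z_s$ then drops out. What remains is an expectation value in $X(4274)$, which we bound by the kinetic energy of its charm quark, and then by masses.

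Several ingredients have precedents. Parity and partial-wave projections of heavy-quark sum rules were used in Refs.~\cite{Chow,Orsay} to constrain elastic Isgur-Wise functions. The kinetic energy was related to the slope at zero recoil in Ref.~\cite{BSUV}. Mass inequalities based on flavor independence are familiar from quarkonium physics \cite{Martin}. The new result is a closed-form bound on the transition rate, at all recoils, that needs no wave function of either hadron.

In Sec.~\ref{sec:bound} we state the assumptions and derive the bound. Section~\ref{sec:num} contains the limits on the widths and compares them with earlier results. In Sec.~\ref{sec:disc} we examine how tight and how accurate the limits are. An uncertainty relation needed in the derivation is proved in the Appendix.

\section{Bounds on the transition amplitudes}
\label{sec:bound}

We work under three assumptions.

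(i) The decaying antiquark is nonrelativistic, and the hadron as a whole obeys Galilean kinematics. The weak current is kept through first order in the velocities, without radiative corrections. The spectators $c$, $s$ and $\overline{s}$ have total mass $M=m_X-m_c$, where $m_X$ is the mass of $X\equiv X(4274)$.

(ii) Both hadrons have zero total orbital angular momentum. In $X$ the pairs $c\overline{c}$ and $s\overline{s}$ each have spin $1$, as its decay to $J/\psi\phi$ suggests. In the basis of diquark and antidiquark spins, this spin state is \cite{Maiani}
\begin{equation}
\chi=\frac{1}{\sqrt2}\left(|0,1\rangle+|1,0\rangle\right).\label{eq:chi}
\end{equation}
The spin structure of $Z_s$ is arbitrary, and so are the color and radial structures of both states.

(iii) The strong interaction does not depend on the mass or spin of the heavy quarks, and $s\overline{s}$ annihilation is neglected. No $b\overline{b}s\overline{s}$ level with light spin $1$ lies below the threshold of $1S$ bottomonium and $\phi$.

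Assumption (ii) covers the nonrelativistic limit of the sextet currents of Ref.~\cite{Sundu}. It also covers triplet diquarks, triplet-sextet mixtures, and $S$-wave $D_s\overline{D}_s^{\ast}$ or $J/\psi\phi$ configurations. Assumption (iii) is used only to bound one number.

In the rest frame of $Z_s$, let $X$ have momentum $P\bm n$, with $|\bm n|=1$, and energy $E$. The lepton pair has energy $q_0=m-E$ and squared mass $q^2=q_0^2-P^2$. We normalize the matrix element of the weak current as
\begin{equation}
h^\mu=\frac{\langle X|J^\mu|Z_s\rangle}{2\sqrt{mE}}.
\end{equation}
Integration over the leptons gives the standard formula
\begin{equation}
\frac{d\Gamma}{dP}=\frac{G_F^2|V_{cb}|^2}{12\pi^3}\,P^2\,W,\label{eq:rate}
\end{equation}
where
\begin{align}
W={}&c_1\left(|Ph^0+q_0h^n|^2+q^2|\bm h_\perp|^2\right)\notag\\
&+c_0\,|q_0h^0+Ph^n|^2.\label{eq:W}
\end{align}
Here $h^n=\bm n\cdot\bm h$, and an average over initial and a sum over final polarizations are understood. With $\varepsilon=m_l^2/q^2$, the coefficients are
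\begin{equation}
c_1=(1-\varepsilon)^2\left(1+\frac{\varepsilon}{2}\right),\quad
c_0=\frac{3\varepsilon}{2}(1-\varepsilon)^2 .
\end{equation}
The vector and axial currents do not interfere in $W$.

Let $\bm p_b$ and $\bm p_c=\bm p_b+P\bm n$ be the momenta of the antiquark before and after the decay. Up to overall signs, the currents are
\begin{align}
J_V^0&=1,& \bm J_V&=\bm v+i\bm\sigma\times\left(\frac{\bm p_c}{2m_c}-\frac{\bm p_b}{2m_b}\right),\notag\\
J_A^0&=\bm\sigma\cdot\bm v,& \bm J_A&=\bm\sigma,
\end{align}
with $\bm v=\bm p_c/2m_c+\bm p_b/2m_b$. Between $S$-wave states, only the momentum components along $\bm n$ contribute. The spin term of $\bm J_V$ is then transverse. It enters $W$ only at second order in the velocity, and we omit it.

Let $V$ be the velocity of $X$. In the rest frame of $X$ the antiquark has momentum
\begin{equation}
\bm p=\bm p_c-m_cV\bm n=\bm p_b+k\bm n,\qquad k=MV.
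\end{equation}
We use $V=P/E$; replacing $E$ by $m_X$ would be a second-order change. The variable conjugate to $\bm p$ is the position $\bm r$ of the antiquark relative to the center of mass of the spectators. The shift by $k\bm n$ is produced by $e^{ik\bm n\cdot\bm r}$. Acting on the wave function of $X$, with $\bm p=-i\nabla_r$,
\begin{equation}
v_n=\frac V2+\frac{p_n}{2m_c}+\frac{p_n-k}{2m_b}.\label{eq:vn}
\end{equation}

We write the state of $X$ as $\chi\otimes\psi$. The normalized function $\psi$ depends on $\bm r$, on the internal coordinates of the spectators, and on color. The parent is an arbitrary unit vector $z$ in the product of two spaces: that of the three spin-1 multiplets, and that of rotationally invariant color-orbital functions.

Both $\psi$ and the orbital parts of $z$ are rotationally invariant. Their overlaps therefore do not depend on $\bm n$ and may be averaged over it. Denoting this average by a bar, we define
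\begin{equation}
\phi_0=\overline{e^{-ik\bm n\cdot\bm r}}\,\psi,\qquad
\phi_v=\overline{e^{-ik\bm n\cdot\bm r}v_n}\,\psi .
\end{equation}
The averages of $e^{-ik\bm n\cdot\bm r}$ and $\bm n e^{-ik\bm n\cdot\bm r}$ are $j_0$ and $-i\hat{\bm r}j_1$, where the spherical Bessel functions have argument $kr$. Hence $\phi_0=j_0\psi$ and
\begin{align}
\phi_v={}&\left(\frac V2-\frac{k}{2m_b}\right)j_0\psi\notag\\
&-\left(\frac1{2m_c}+\frac1{2m_b}\right)j_1\,\partial_r\psi .
\end{align}
From now on, $\langle\cdots\rangle$ is an expectation value in $\psi$, and
\begin{equation}
S=\|\phi_0\|^2=\langle j_0^2(kr)\rangle .\label{eq:S}
\end{equation}

The identity $(x^2j_0j_1)'=x^2(j_0^2-j_1^2)$ and an integration by parts give
\begin{equation}
-\mathrm{Re}\,\langle j_0\psi|j_1\partial_r\psi\rangle
=\frac k2\langle j_0^2-j_1^2\rangle\le\frac k2S .
\end{equation}
The first-order term of the current is thus controlled by the same quantity $S$:
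\begin{equation}
\mathrm{Re}\,\langle\phi_0|\phi_v\rangle\le uS,\quad
u=\frac V2+\frac k4\left(\frac1{m_c}-\frac1{m_b}\right).\label{eq:u}
\end{equation}

We next treat the spins. Let $\bm{\mathcal J}$ be the total spin and $T=\bm\sigma\cdot\bm{\mathcal J}/2$. Between spin-1 multiplets, the projection theorem allows us to replace $\bm\sigma$ by $T\bm{\mathcal J}$. As matrices in the polarizations, the amplitudes are
\begin{align}
h_V^0&=\langle\chi\otimes\phi_0|z\rangle,&
h_A^i&=\mathcal J^i\langle T\chi\otimes\phi_0|z\rangle,\notag\\
h_V^n&=\langle\chi\otimes\phi_v|z\rangle,&
h_A^0&=\mathcal J^n\langle T\chi\otimes\phi_v|z\rangle.\label{eq:amp}
\end{align}
The other three spins can couple to $1/2$ or $3/2$, and the corresponding eigenvalues of $T$ are $1$ and $-1/2$. It follows that $T^2=(T+1)/2$. In the state $\chi$, the four quarks contribute equally to $\bm{\mathcal J}^2=2$. Therefore
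\begin{equation}
\|\chi\|^2=1,\quad\langle\chi|T\chi\rangle=\frac12,\quad\|T\chi\|^2=\frac34 .\label{eq:spin}
\end{equation}

The polarization average of each $(\mathcal J^i)^2$ is $2/3$. Equations (\ref{eq:W}) and (\ref{eq:amp}) then give $W=\sum_{a=1}^5|\langle\eta_a|z\rangle|^2$, with
\begin{equation}
\eta_a=\sqrt{w_a}\;\chi_a\otimes(\alpha_a\phi_0+\beta_a\phi_v)
\end{equation}
and
\begin{equation}
\begin{array}{c|ccccc}
a&1&2&3&4&5\\ \hline
\chi_a&\chi&\chi&T\chi&T\chi&T\chi\\
w_a&c_1&c_0&2c_1/3&2c_0/3&4c_1q^2/3\\
\alpha_a&P&q_0&q_0&P&1\\
\beta_a&q_0&P&P&q_0&0
\end{array}
\end{equation}
The maximum of $W$ over unit vectors $z$ is the largest eigenvalue of the Gram matrix $\langle\eta_a|\eta_b\rangle$.

To bound this eigenvalue, we split $\phi_v=\xi\phi_0+\phi_\perp$, with $\phi_\perp$ orthogonal to $\phi_0$. The Gram matrix becomes a sum of two positive semidefinite matrices. The first has the same nonzero eigenvalues as the spin operator
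\begin{equation}
\sum_aw_a\,S\,|\alpha_a+\beta_a\xi|^2\,|\chi_a\rangle\langle\chi_a| .
\end{equation}
The second has trace $R\|\phi_\perp\|^2$, where $R=\sum_aw_a\beta_a^2\|\chi_a\|^2$. Because $\alpha_a,\beta_a\ge0$, Eq.~(\ref{eq:u}) implies
\begin{equation}
S|\alpha_a+\beta_a\xi|^2\le S(\alpha_a+\beta_au)^2+\beta_a^2S|\xi|^2 .
\end{equation}
Using $S|\xi|^2+\|\phi_\perp\|^2=\|\phi_v\|^2$, we find
\begin{equation}
W\le\Lambda S+R\|\phi_v\|^2 .\label{eq:WLS}
\end{equation}
Here $\Lambda$ is the largest eigenvalue of $A|\chi\rangle\langle\chi|+B|T\chi\rangle\langle T\chi|$, with
\begin{align}
A&=c_1(P+q_0u)^2+c_0(q_0+Pu)^2,\notag\\
B&=\tfrac23c_1\left[(q_0+Pu)^2+2q^2\right]+\tfrac23c_0(P+q_0u)^2 .
\end{align}
From Eq.~(\ref{eq:spin}),
\begin{equation}
\Lambda=\frac12\left[A+\frac34B+\sqrt{\left(A-\frac34B\right)^2+AB}\,\right].\label{eq:Lambda}
\end{equation}
The last term of Eq.~(\ref{eq:WLS}) is quadratic in the velocity $v_n$. We drop it together with the other second-order terms.

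The parent used in Ref.~\cite{Sundu} contains a scalar $[cs]$ diquark, so its spin state is $|0,1\rangle$. This is an eigenstate of $T$ with eigenvalue $1$, and its overlap with both $\chi$ and $T\chi$ is $1/\sqrt2$. Applying the Cauchy-Schwarz inequality to each of the five terms, we may then replace $\Lambda$ by
\begin{equation}
\Lambda_0=\frac12(A+B).\label{eq:Lambda0}
\end{equation}

It remains to bound $S$. A value near $1$ requires a small hadron, and hence a large kinetic energy. We prove in the Appendix that $\langle\bm p^2\rangle\le K$ implies $S\le\Phi(k)$, where
\begin{align}
\Phi(k)&=\frac1{21}+\frac{40}{21}\left[\sqrt{(2+t)^2+t}-2-t\right],\notag\\
t&=\frac{20K}{7k^2}.\label{eq:Phi}
\end{align}

A value of $K$ follows from assumption (iii). Charge conjugation makes $\langle\bm p^2\rangle$ equal for the $c$ and $\overline{c}$ quarks in $X$. Consider $\chi\otimes\psi$, at zero total momentum, as a trial state for the system $b\overline{b}s\overline{s}$. Only the rest masses and kinetic terms of the two heavy quarks change, so its mean energy is
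\begin{equation}
m_X+2(m_b-m_c)-\left(\frac1{m_c}-\frac1{m_b}\right)\langle\bm p^2\rangle .
\end{equation}
This cannot lie below the threshold $m_{b\overline b}+m_\phi$, where $m_{b\overline b}$ is the spin-averaged $1S$ mass. We may therefore take
\begin{equation}
K=\frac{m_X+2(m_b-m_c)-m_{b\overline b}-m_\phi}{1/m_c-1/m_b}.\label{eq:K}
\end{equation}
Only the mean energy of $X$ has been used. It need not be a ground state or an exact eigenstate, which matters for a resonance above the $J/\psi\phi$ threshold.

Combining these results, we obtain
\begin{equation}
\frac{d\Gamma}{dP}\le\frac{G_F^2|V_{cb}|^2}{12\pi^3}\,P^2\,\Lambda(P)\,\Phi(MV),\label{eq:main}
\end{equation}
through first order in the velocity. This is our main result. Apart from the weak couplings, its right-hand side depends only on masses.

\section{Width of the decay $Z_s\to X(4274)\overline{l}\nu_l$ and numerical limits}
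\label{sec:num}

We take $m_X=4.286~\mathrm{GeV}$, $m_{b\overline b}=9.445~\mathrm{GeV}$ and $m_\phi=1.019~\mathrm{GeV}$ \cite{PDG}. For the quarks we use the values customary in heavy-quark sum rules, $m_b=4.8~\mathrm{GeV}$ and $m_c=1.4~\mathrm{GeV}$ \cite{Chiang}. Then
\begin{equation}
K=1.23~\mathrm{GeV}^2,\quad u=0.865\,V,\quad t=0.422/V^2 .
\end{equation}
As in Ref.~\cite{Sundu}, we set $m=7.30~\mathrm{GeV}$ and $|V_{cb}|=0.0412$. The prefactor in Eq.~(\ref{eq:main}) is $6.21\cdot10^{-16}~\mathrm{GeV}^{-4}$. The electron and muon masses are neglected.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$P/P_{\max}$&$V$&$A$&$B$&$\Lambda$&$\Phi$&$P^2\Lambda\Phi$\\ \hline\hline
$1/4$&$0.138$&$0.909$&$17.48$&$13.43$&$0.913$&$4.38$\\ \hline
$1/2$&$0.269$&$3.454$&$15.45$&$12.99$&$0.741$&$13.76$\\ \hline
$3/4$&$0.386$&$7.183$&$12.15$&$12.92$&$0.590$&$24.52$\\ \hline
$1$&$0.487$&$11.56$&$7.707$&$14.20$&$0.483$&$39.21$\\ \hline
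\end{tabular}
\caption{The functions in Eq.~(\ref{eq:main}) for a massless lepton, with $P_{\max}=2.392~\mathrm{GeV}$. The units are $\mathrm{GeV}^2$ for $A$, $B$ and $\Lambda$, and $\mathrm{GeV}^4$ for the last column.}
\label{tab:int}
\end{table}

The integrand vanishes at $P=0$ and is smooth. Its values are listed in Table~\ref{tab:int}. Both Simpson's and Boole's rules give
\begin{equation}
\int dP\,P^2\Lambda\Phi=36.3~\mathrm{GeV}^5 .
\end{equation}
With $\Lambda_0$ in place of $\Lambda$, the integral is $26.3~\mathrm{GeV}^5$.

For the $\tau$ lepton, $P_{\max}=1.909~\mathrm{GeV}$ and the integrand vanishes at both ends. At $P/P_{\max}=1/8,\dots,7/8$ it equals $0.42$, $1.59$, $3.22$, $4.94$, $6.28$, $6.54$ and $4.36~\mathrm{GeV}^4$. The integral is $6.6~\mathrm{GeV}^5$, or $4.9~\mathrm{GeV}^5$ with $\Lambda_0$.

For an arbitrary $S$-wave axial-vector parent, the limits are thus
\begin{align}
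\Gamma_{e,\mu}&\le2.3\cdot10^{-11}~\mathrm{MeV},\notag\\
\Gamma_\tau&\le4.1\cdot10^{-12}~\mathrm{MeV}.\label{eq:lim}
\end{align}
For the spin structure assumed in Ref.~\cite{Sundu}, they become
\begin{align}
\Gamma_{e,\mu}&\le1.7\cdot10^{-11}~\mathrm{MeV},\notag\\
\Gamma_\tau&\le3.1\cdot10^{-12}~\mathrm{MeV}.\label{eq:lim0}
\end{align}
The predictions (\ref{eq:old}) exceed the limits (\ref{eq:lim}) by factors of about $200$, and the limits (\ref{eq:lim0}) by more than $250$.

The uncertainty of the parent mass does not remove the conflict. At the upper end of its range, $m=8.06~\mathrm{GeV}$, we have $P_{\max}=2.890~\mathrm{GeV}$. The last column of Table~\ref{tab:int} becomes $9.69$, $28.9$, $50.4$ and $79.4$, which gives $\Gamma_{e,\mu}\le5.7\cdot10^{-11}~\mathrm{MeV}$. This is still $50$ times below the lower edge of the light-lepton predictions.

We can also compare with the general bounds available earlier. At tree level and for a massless lepton, the zeroth-moment sum rule of Refs.~\cite{Boyd,Chiang} limits $W$ by its free-quark expression:
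\begin{equation}
W\le q^2+2q_0\left(q_0+\frac{P^2}{\sqrt{m_c^2+P^2}}\right).
\end{equation}
For $m=7.30~\mathrm{GeV}$ the corresponding integral is $113~\mathrm{GeV}^5$, and the limit is $7.0\cdot10^{-11}~\mathrm{MeV}$. Another benchmark is the inclusive $b\to ce\nu$ width, which is about $4.4\cdot10^{-11}~\mathrm{MeV}$ in $B$ mesons \cite{PDG}. Equation (\ref{eq:lim}) improves on these two values by factors of $3$ and $2$, respectively. Neither of them relies on assumptions (ii) and (iii), and both lie far below the light-lepton widths in Eq.~(\ref{eq:old}).

\section{Discussion and concluding remarks}
\label{sec:disc}

The disagreement with Ref.~\cite{Sundu} is already visible at zero recoil. There, only their form factor $G_1$ contributes to $h_V^0$. Their fit gives $G_1(q^2_{\max})=12.3$, so that
\begin{equation}
|h_V^0|=G_1(q^2_{\max})\frac{m+m_X}{2\sqrt{mm_X}}\simeq12.8 .
\end{equation}
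At $P=0$, however, $h_V^0$ is the overlap of two normalized states and cannot exceed $1$. The discrepancy thus involves the normalization of the form factors. The spectral densities are not given in Ref.~\cite{Sundu}, and we have not traced its origin further.

Our limits are close to the best that can follow from the bound on $\langle\bm p^2\rangle$. To see this, let $\psi$ be the ground state of an oscillator with a common frequency for all four quarks. It is symmetric under charge conjugation and Gaussian in $\bm r$. Choose the frequency so that $\langle\bm p^2\rangle=K$, and give the parent the same color-orbital function. The squared overlap is
\begin{equation}
F^2=\exp\left(-\frac{3k^2}{4K}\right),\label{eq:gauss}
\end{equation}
and the matrix element of $v_n$ is exactly $uF$. The integrals of $P^2F^2A$ and $P^2F^2B$ are $14.2$ and $27.8~\mathrm{GeV}^5$. For the spin state $|0,1\rangle$ the rate integral is their mean, $21.0~\mathrm{GeV}^5$. This is $80\%$ of the bound $26.3~\mathrm{GeV}^5$. For the best fixed spin state, Eq.~(\ref{eq:Lambda}) applied to the two integrals gives $28.0~\mathrm{GeV}^5$, which is $77\%$ of the general bound.

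Equation (\ref{eq:gauss}) also indicates what to expect for a less compact state. With $0.6~\mathrm{GeV}^2$ in place of $K$ and the spin state $|0,1\rangle$, it gives $\Gamma_e\simeq7\cdot10^{-12}~\mathrm{MeV}$. This number is only a model estimate. Our assumptions imply no lower bound, because the two wave functions may be nearly orthogonal.

The limits depend weakly on assumption (iii). Lowering the threshold by $0.1~\mathrm{GeV}$ raises $K$ by $0.2~\mathrm{GeV}^2$, and even doubling $K$ raises the light-lepton limit by only $23\%$. If (iii) is abandoned altogether, we can set $\Phi=1$ and still obtain $\Gamma_{e,\mu}\le3.8\cdot10^{-11}~\mathrm{MeV}$.

The bound (\ref{eq:main}) is not an exact statement of full QCD. We have not calculated the corrections of order $\alpha_s$ or of second order in the velocity. Since $V^2\le0.24$ and $K/4m_c^2\simeq0.16$, we estimate them at about $30\%$.

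The method can be tested on $B_c\to J/\psi\,\overline{l}\nu_l$, where the answer is known. In this case $\Lambda$ is replaced by $3B/2$, and $M=m_{J/\psi}-m_c$. Equation (\ref{eq:K}), with the spin-averaged charmonium mass $3.069~\mathrm{GeV}$ in place of $m_X$ and without $m_\phi$, gives $K=0.84~\mathrm{GeV}^2$. The integrand at the four nodes is $9.37$, $27.1$, $38.5$ and $35.0~\mathrm{GeV}^4$, with $P_{\max}=2.373~\mathrm{GeV}$. Hence $\int dP\,P^2W\le56~\mathrm{GeV}^5$. The lattice result $\Gamma/|\eta_{\mathrm{EW}}V_{cb}|^2=1.73(12)\cdot10^{13}~\mathrm{s}^{-1}$ \cite{HPQCD} corresponds to $31(2)~\mathrm{GeV}^5$. It obeys the bound and lies within a factor of two of it.

Color played no role in the derivation, so the limits do not rely on the sextet assignment or on the color selection rule proposed in Ref.~\cite{Sundu}. Equation (\ref{eq:main}) applies equally to $X(4140)$, with $K=0.95~\mathrm{GeV}^2$, if that state satisfies assumption (ii). Finally, for a strong width of $168~\mathrm{MeV}$ \cite{AgaevZ}, the branching ratio of $Z_s\to X(4274)\overline{e}\nu_e$ is at most $1.4\cdot10^{-13}$.

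\appendix*

\section{Proof of the inequality $\langle j_0^2(kr)\rangle\le\Phi(k)$}

We first show that, for all $x\ge0$,
\begin{equation}
j_0^2(x)\le\frac1{21}+\frac{20}{21}\,\mathrm{sech}^2\!\left(\sqrt{\frac7{20}}\,x\right).\label{eq:point}
\end{equation}
For $x\le\pi$, the product $j_0(x)=\prod_{n\ge1}(1-x^2/n^2\pi^2)$ gives $j_0^2\le e^{-x^2/3}$. By convexity of the exponential,
\begin{equation}
e^{-x^2/3}\le\frac1{21}+\frac{20}{21}\,e^{-7x^2/20},
\end{equation}
and Eq.~(\ref{eq:point}) follows from $e^{-y^2}\le\mathrm{sech}^2y$. For $x>\pi$, the maxima of $j_0^2$ occur at $\tan x=x$, where $j_0^2=1/(1+x^2)$. The first such point is $x=4.493>\sqrt{20}$. Thus $j_0^2<1/21$ in this whole region.

Now let $a^2=7k^2/20$ and $Y=\langle\mathrm{sech}^2(ar)\rangle$, with $k>0$. For $s\ge1$ we introduce the positive P\"oschl-Teller function \cite{PT}
\begin{equation}
g(r)=\frac{\sinh ar}{r\cosh^sar}.
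\end{equation}
Direct differentiation gives
\begin{equation}
\frac{\nabla^2g}{g}=a^2\left[(s-1)^2-s(s+1)\,\mathrm{sech}^2(ar)\right].
\end{equation}
The vector $\nabla\ln g$ is smooth and bounded. Integrating by parts in $\bm r$, with the other coordinates and the color indices held fixed, we get
\begin{equation}
0\le\|(\nabla_r-\nabla\ln g)\psi\|^2
=\langle\bm p^2\rangle+\left\langle\frac{\nabla^2g}{g}\right\rangle .
\end{equation}
Since $\langle\bm p^2\rangle\le K$ and $t=K/a^2$, this implies
\begin{equation}
t\ge s(s+1)Y-(s-1)^2 .
\end{equation}
The right-hand side is largest at $s=(2+Y)/(2-2Y)$, which is allowed because $0<Y<1$. At this value
\begin{equation}
t\ge\frac{Y(8+Y)}{4(1-Y)},
\end{equation}
or equivalently
\begin{equation}
Y\le2\left[\sqrt{(2+t)^2+t}-2-t\right].
\end{equation}
Inserting this in the expectation value of Eq.~(\ref{eq:point}) proves that $S\le\Phi(k)$.

At small recoil, $\Phi=1-3k^2/4K+\cdots$. This agrees with Eq.~(\ref{eq:gauss}), so the slope of the bound cannot be improved.

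\end{document}
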